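\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\title{Wall crossing for symplectic vortices\\ by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
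\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Cieliebak--Salamon wall crossing formula
for the vortex invariants of linear torus actions, in every genus and
every degree. The invariants are written as integrals over the product
of a Jacobian torus and a toric orbifold, and the formula becomes an
elementary statement about partial fractions. The proof uses neither a
cobordism across the wall nor a localization theorem.
\end{abstract}


\section{Introduction}

Consider a $k$-dimensional torus $T$, with Lie algebra $\ft$ and integer
lattice $\Lambda$, which acts on $\C^n$ through the characters
$\rho_\nu(\exp\xi)=e^{-2\pi i\inner{\w_\nu}{\xi}}$. Its weights are
$\w_1,\dots,\w_n\in\Lambda^*$ and its moment map is
$$
   \mu(x)=\pi\sum_{\nu=1}^n|x_\nu|^2\w_\nu.
$$
The weights are assumed to span $\ft^*$ and to lie in an open half space;
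the second condition means that $\mu$ is proper. For
$J\subset\{1,\dots,n\}$ put
$$
   C(J):=\sum_{\nu\in J}\R_{\ge0}\,\w_\nu,\qquad
   \w^J:=\prod_{\nu\in J}\w_\nu\in S^*(\ft^*),
$$
where $S^*(\ft^*)$ is the ring of real polynomials on $\ft$. We say that
$J$ spans a subspace, or is a basis of it, if this holds for the family
$(\w_\nu)_{\nu\in J}$. A point $\tau$ is a regular value of $\mu$ exactly
when every $J$ with $\tau\in C(J)$ spans $\ft^*$. For such a $\tau$ and
for $\lambda\in\Lambda$, the vortex equations on the two-sphere define a
linear map $\Phi^{\rho,\tau}_\lambda:S^*(\ft^*)\to\R$ (see~\cite{CGMS}
and Section~\ref{sec:vortex}).

Let $W\subset\ft^*$ be a hyperplane spanned by weights and
$I:=\{\nu\,|\,\w_\nu\in W\}$. A point $\tau_0\in C(I)$ lies on a
{\bf wall of codimension one} if
\begin{equation}\label{eq:wall}
   \tau_0\in C(J)\qquad\Longrightarrow\qquad
   J\mbox{ spans }W\mbox{ or }J\mbox{ spans }\ft^*.
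\end{equation}
Fix such a point, a primitive vector $e_1\in\Lambda$ annihilated by $W$,
and $\tau_1\in\ft^*$ with $\inner{\tau_1}{e_1}>0$. Write
$\tau_\pm:=\tau_0\pm\eps\tau_1$, where $\eps>0$ is so small that the
segment $[\tau_-,\tau_+]$ misses each cone $C(J)$ not containing $\tau_0$.
By~(\ref{eq:wall}) the only singular value on this segment is $\tau_0$.
The torus $T_0:=T/\exp(\R e_1)$ has $\ft_0^*=W$ and acts on the coordinate
subspace $\C^I$. Call this action $\rho_0$. It has $\tau_0$ as a regular
value, again by~(\ref{eq:wall}).

\begin{theorem}[Genus Zero Wall Crossing, \cite{CS}]\label{thm:zero}
Let $\lambda\in\Lambda$ have image $\lambda_0$ in $\ft_0$, and put
$d_\nu:=\inner{\w_\nu}{\lambda}$. Every $\alpha\in S^*(\ft^*)$ satisfies
$$
   \Phi^{\rho,\tau_+}_\lambda(\alpha)-\Phi^{\rho,\tau_-}_\lambda(\alpha)
   =\Phi^{\rho_0,\tau_0}_{\lambda_0}(\alpha_0),
$$
where
$$
   \alpha_0(\xi):=\frac{1}{2\pi i}\oint
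   \frac{\alpha(\xi+ze_1)\,dz}
   {\prod_{\nu\notin I}\inner{\w_\nu}{\xi+ze_1}^{d_\nu+1}}
$$
and the contour surrounds all poles.
\end{theorem}

The full result of Cieliebak and Salamon covers surfaces of any genus and
includes the cohomology classes of the Jacobian. It is
Theorem~\ref{thm:main} below, and it is this statement that we prove.

The proof in~\cite{CS} moves $\tau$ through the wall, cuts the singular
solutions out of the resulting cobordism, and deforms the new boundary
into a sphere bundle. The integral over this bundle is then evaluated by a
localization theorem for Fredholm families, in an extension of equivariant
cohomology by rational functions. The work closest to ours is that of
Wehrheim~\cite{W}. He deforms the vortex equations until the curvature
decouples from the sections, and he deduces Theorem~\ref{thm:zero} from a
relative localization theorem which he develops for the purpose. In higher
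genus he identifies the deformed moduli space, under additional
assumptions, with a toric bundle over the Jacobian.

We use Wehrheim's deformation, at a fixed regular value. We then stabilize
the Cauchy--Riemann operators until their kernels form \emph{trivial}
bundles. With no condition on the genus or the degrees, this turns each of
the three terms of the formula into the integral of an explicit polynomial
over a toric orbifold. For such integrals it is enough to test the formula
on two kinds of monomials, where both sides can be read off.

The ingredients have earlier sources. Okonek and Teleman~\cite{OT} describe
vortex moduli spaces as zero sets in toric bundles over Jacobians. The
formula for toric integrals is a case of the wall crossing formula of
Guillemin and Kalkman~\cite{GK}. Our way of proving it follows the partial
fraction method of Brion and Vergne~\cite{BV} for the Jeffrey--Kirwan
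residue and its jumps (see also~\cite{SV}). A similar reduction of
monomials occurs in~\cite[Section~5]{CS}, where it is applied after the
wall crossing formula has been established. The index calculation is the
classical one for Picard bundles, also made in~\cite{CS}. The point of
this note is that, put in the present order, these ideas make localization
unnecessary in every genus. We quote only the axioms of the Euler class
that defines the invariants, standard elliptic theory, and the index
theorem for families.

Section~\ref{sec:vortex} recalls the invariants, Section~\ref{sec:wall}
states the formula in arbitrary genus, and Section~\ref{sec:proof}
contains the proof.


\section{The symplectic vortex equations}\label{sec:vortex}

Let $\Sigma$ be a closed connected Riemann surface of genus $g$ with an
area form and a base point $z_0$. Let $\Aa$ be the space of connections on
a principal $T$-bundle $P\to\Sigma$ with $\int_\Sigma F_A=\lambda$, and
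$\Gg_0$ the group of gauge transformations that are trivial at $z_0$. We
identify $\ft$ with $\ft^*$ by an inner product and put
$c:=\lambda/\Vol(\Sigma)$. The line bundle $L_\nu:=P\times_{\rho_\nu}\C$
has curvature $-2\pi i\inner{\w_\nu}{F_A}$. Its degree and the complex
index of its Cauchy--Riemann operator are
$$
   d_\nu=\inner{\w_\nu}{\lambda},\qquad r_\nu:=d_\nu+1-g.
$$

To treat both sides of the wall crossing formula at once, we allow a
subset $K\subset\{1,\dots,n\}$ of the sections. Let $T_K$ be the quotient
of $T$ by the largest subtorus acting trivially on $\C^K$, so that
$\ft_K^*$ is the span of $K$. Call $\tau\in\ft_K^*$ {\bf regular for $K$}
if every $J\subset K$ with $\tau\in C(J)$ spans $\ft_K^*$. For such a
$\tau$ consider the equations
\begin{equation}\label{eq:vortex}
   \bar\p_Au_\nu=0\quad(\nu\in K),\qquad *F_A+\mu(u)-c-\tau=0
\end{equation}
on (a Sobolev completion of) the space
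$$
   \Bb_K:=\Bigl(\Aa\times\bigoplus_{\nu\in K}\Om^0(\Sigma,L_\nu)\Bigr)
   \Big/\Gg_0.
$$
The last equation takes its values in the space of functions
$\Sigma\to\ft^*$ with mean in $\ft_K^*$. The constant gauge transformations
induce an action of $T_K$ on $\Bb_K$ and on the solution set
$\Mm_K(\tau)$. As an equivariant cohomology class, $\w_\nu$ is the Euler
class of the complex line on which the torus acts as it does on $u_\nu$.

Integration over $\Mm_K(\tau)/T_K$ is defined as follows. For a torus $G$,
a {\bf regular $G$-moduli problem} is an equivariant Fredholm section $\Ss$
of a Hilbert space bundle $\Ee\to\Bb$, with oriented determinant line,
whose zero set is compact and has finite isotropy groups. Cieliebak,
Mundet i Riera and Salamon~\cite{CMS} attach to it a linear map
$\chi:H^*_G(\Bb;\R)\to\R$ with these properties.
\begin{description}
\item[(Homotopy)]
$\chi$ is constant along a smooth family $\Ss_s$, $0\le s\le1$, of regular
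problems whose zero sets form a compact subset of $[0,1]\times\Bb$.
\item[(Restriction)]
Suppose $\Ss=(\Ss',\Ss'')$ with respect to an invariant splitting of
$\Ee$, and $\Ss'$ is transverse to zero. Then $\chi(\beta)$ is unchanged
when $\Ss$ is replaced by $\Ss''$, and both $\Ss''$ and $\beta$ are
restricted to the zero set of $\Ss'$, with the induced orientation.
(This is a case of the functoriality axiom.)
\item[(Thom class)]
If $\Bb$ is a closed oriented manifold with finite isotropy groups and
$\Ee$ is oriented and of finite rank, then
$\chi(\beta)=\int_{\Bb/G}\beta\,e_G(\Ee)$.
\end{description}
The last integral is an orbifold integral: an isolated orbit with
isotropy group $\Gamma$ has weight $1/|\Gamma|$.

Equations~(\ref{eq:vortex}) form a regular $T_K$-moduli problem (see
Lemma~\ref{le:homotopy}). As in~\cite{CGMS,CS} it carries the complex
orientation, which comes from the complex linear operator~(\ref{eq:D})
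below with $s=1$. For $\beta\in S^*(\ft_K^*)\otimes H^*(\Aa/\Gg_0)$ we
write $\int_{\Mm_K(\tau)/T_K}\beta$ for the value of $\chi$ on the
pullback of $\beta$ to $\Bb_K$. When $K=\{1,\dots,n\}$ this number is the
{\bf vortex invariant} $\Phi^{\rho,\tau}_{\lambda,g}(\beta)$, and
$\Phi^{\rho,\tau}_\lambda:=\Phi^{\rho,\tau}_{\lambda,0}$.


\section{Wall crossing}\label{sec:wall}

In~\cite[Section~3]{CS} the point $\tau_0\in C(I)$ is required to avoid
the corresponding cone in every other hyperplane spanned by weights. This
implies~(\ref{eq:wall}), since a proper subspace spanned by weights is an
intersection of such hyperplanes. We have $T_I=T_0$, and the moduli space
on the wall is $\Mm_0:=\Mm_I(\tau_0)$.

The space $\Aa/\Gg_0$ deformation retracts onto the Jacobian torus
$$
   \Pic:=\{A\in\Aa\,|\,{*F_A}=c\}/\Gg_0
   \cong H^1(\Sigma;\ft)/H^1(\Sigma;\Lambda),
$$
which has the complex structure given by the Hodge $*$-operator. We
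identify the cohomology rings of the two spaces. Choose a symplectic basis
$\gamma_1,\dots,\gamma_{2g}$ of $H^1(\Sigma;\Z)$, with
$\int_\Sigma\gamma_i\gamma_{i+g}=1$, and write
$\inner{\w_\nu}{a}=\sum_i\theta_{\nu i}(a)\gamma_i$ for
$a\in H^1(\Sigma;\ft)$. The linear forms $\theta_{\nu i}$ are classes in
$H^1(\Pic;\Z)$. Define
$$
   \Om_\nu:=\sum_{i=1}^g\theta_{\nu i}\theta_{\nu,i+g},\qquad
   E_\nu:=\w_\nu^{-r_\nu}\exp\left(\frac{\Om_\nu}{\w_\nu}\right).
$$
Since $\Om_\nu^{g+1}=0$, the expression $E_\nu$ is a Laurent polynomial in
$\w_\nu$ with coefficients in the even cohomology of $\Pic$.

If $f$ is a polynomial on $\ft$ divided by a product of powers of the
$\w_\nu$, $\nu\notin I$, put
$$
   (Rf)(\xi):=\frac{1}{2\pi i}\oint f(\xi+ze_1)\,dz,
$$
with a contour around all poles. This is the coefficient of $z^{-1}$ in
the expansion at infinity, so it is a polynomial in $\xi$. Translating the
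contour shows that it is invariant under $\xi\mapsto\xi+te_1$. Thus
$Rf\in S^*(\ft_0^*)$. The map $R$ is linear over $S^*(\ft_0^*)$, raises
degrees by one, and annihilates polynomials. For $J$ disjoint from $I$,
\begin{equation}\label{eq:R}
   R\left(\frac{1}{\w^J}\right)=
   \begin{cases}
   1/\inner{\w_j}{e_1}&\mbox{if }J=\{j\},\\
   0&\mbox{if }|J|\ge2.
   \end{cases}
\end{equation}
We extend $R$ linearly to coefficients in $H^*(\Pic)$.

\begin{theorem}[Wall Crossing, {\cite[Theorem~3.1]{CS}}]\label{thm:main}
For every genus $g$, every $\lambda\in\Lambda$, and every
$\alpha\in S^*(\ft^*)\otimes H^*(\Aa/\Gg_0)$,
$$
   \Phi^{\rho,\tau_+}_{\lambda,g}(\alpha)
   -\Phi^{\rho,\tau_-}_{\lambda,g}(\alpha)
   =\int_{\Mm_0/T_0}\alpha_0,\qquad
   \alpha_0:=R\Bigl(\alpha\prod_{\nu\notin I}E_\nu\Bigr).
$$
\end{theorem}


\section{Proof of the wall crossing formula}\label{sec:proof}

If $\tau$ is regular for $K$, denote by
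$X_K(\tau):=(\mu^{-1}(\tau)\cap\C^K)/T_K$ the toric orbifold with its
complex orientation. Denote by $X_K^N(\tau)$ the orbifold obtained in the
same way from $(\C^N)^K$, that is, by repeating each weight $N$ times.
Repetition does not affect the cones, the regular values, or
condition~(\ref{eq:wall}). We drop the subscript $K$ when
$K=\{1,\dots,n\}$, and write $I^c$ for the complement of $I$. The theorem
follows from two propositions.

\begin{proposition}\label{prop:model}
Let $\tau$ be regular for $K$ and let $N$ be sufficiently large. Then each
$\w_\nu^NE_\nu$ is a polynomial and, for
$\beta\in S^*(\ft_K^*)\otimes H^*(\Pic)$,
$$
   \int_{\Mm_K(\tau)/T_K}\beta
   =\int_{\Pic\times X_K^N(\tau)}\beta\prod_{\nu\in K}\w_\nu^NE_\nu.
$$
\end{proposition}

\begin{proposition}\label{prop:toric}
Every $p\in S^*(\ft^*)$ satisfies
\begin{equation}\label{eq:toric}
   \int_{X(\tau_+)}p-\int_{X(\tau_-)}p
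   =\int_{X_I(\tau_0)}R\left(\frac{p}{\w^{I^c}}\right).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:zero}]
Take $N$ large and put $p:=\alpha\prod_{\nu=1}^n\w_\nu^NE_\nu$. Apply
Proposition~\ref{prop:model} at $\tau_\pm$. Then apply
Proposition~\ref{prop:toric}, for the repeated weights, to the real
polynomial $\int_\Pic p$. This gives
\begin{align*}
   \Phi^{\rho,\tau_+}_{\lambda,g}(\alpha)
   -\Phi^{\rho,\tau_-}_{\lambda,g}(\alpha)
   &=\int_{\Pic\times X_I^N(\tau_0)}
     R\left(\frac{p}{\prod_{\nu\notin I}\w_\nu^N}\right)\\
   &=\int_{\Pic\times X_I^N(\tau_0)}
     \alpha_0\prod_{\nu\in I}\w_\nu^NE_\nu,
\end{align*}
because $R$ commutes with multiplication by $\w_\nu^NE_\nu$ for $\nu\in I$.
By Proposition~\ref{prop:model} with $K=I$, the last integral is
$\int_{\Mm_0/T_0}\alpha_0$. This is Theorem~\ref{thm:main}.

If $g=0$, then $\Pic$ is a point and $E_\nu=\w_\nu^{-d_\nu-1}$. Since
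$d_\nu=\inner{\w_\nu}{\lambda_0}$ for $\nu\in I$,
Proposition~\ref{prop:model} for the action $\rho_0$ identifies the same
integral with $\Phi^{\rho_0,\tau_0}_{\lambda_0}(\alpha_0)$. This is
Theorem~\ref{thm:zero}.
\end{proof}


\subsection{A homotopy argument}

For a function $f$ on $\Sigma$ let $\Pi_0f$ be its mean value and
$\Pi_sf:=sf+(1-s)\Pi_0f$. Following~\cite{W}, we deform~(\ref{eq:vortex})
into
\begin{equation}\label{eq:s}
   \bar\p_Au_\nu=0\quad(\nu\in K),\qquad
   *F_A+\Pi_s\mu(u)-c-\tau=0,\qquad 0\le s\le1.
\end{equation}
Put $\|u_\nu\|^2:=\Pi_0|u_\nu|^2$. Separating the last equation into its
mean and its part of mean zero, we see that it is equivalent to the pair
\begin{equation}\label{eq:split}
   \pi\sum_{\nu\in K}\|u_\nu\|^2\w_\nu=\tau,\qquad
   *F_A-c=s\bigl(\tau-\mu(u)\bigr).
\end{equation}

\begin{lemma}\label{le:homotopy}
If $\tau$ is regular for $K$, then~(\ref{eq:s}) is a homotopy of regular
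$T_K$-moduli problems with their complex orientations.
\end{lemma}

\begin{proof}
By~(\ref{eq:split}) we have $\tau\in C(\{\nu\,|\,u_\nu\not\equiv0\})$.
Hence this index set spans $\ft_K^*$ and the isotropy groups are finite.
The linearized equations, together with a gauge slice condition as the
imaginary part of the second component, give the operator
\begin{equation}\label{eq:D}
   (a,\hat u)\mapsto\Bigl(
   \bigl(\bar\p_A\hat u_\nu+\dot\rho_\nu(a)^{0,1}u_\nu\bigr)_{\nu\in K},\;
   {*da}+i\,d^*a+2\pi\,\Pi_s\sum_{\nu\in K}\bar u_\nu\hat u_\nu\w_\nu\Bigr).
\end{equation}
It is Fredholm, and for every $s$ it is complex linear with respect to the
complex structure $*$ on $1$-forms. This orients the whole family.

It remains to prove compactness, uniformly in $s$. The weights lie in an
open half space, so the first equation in~(\ref{eq:split}) bounds $u$ in
$L^2$. For holomorphic sections the Weitzenb\"ock formula reads
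$\int_\Sigma|d_Au|^2=2\int_\Sigma\inner{\mu(u)}{*F_A}$. Substitute the
second equation in~(\ref{eq:split}) and use that $\mu(u)$ has mean $\tau$.
The result is
$$
   \int_\Sigma|d_Au|^2+2s\int_\Sigma|\mu(u)-\tau|^2
   =2\inner{\tau}{\lambda}.
$$
Since $s^2\le s$, both $d_Au$ and $F_A$ are bounded in $L^2$. Fix $A_0$
with $*F_{A_0}=c$. After a based gauge transformation, $A=A_0+a$ with
$d^*a=0$ and with the harmonic part of $a$ in a fixed bounded set. Then
$a$ is bounded in $W^{1,2}$, and so is $|u|$, by Kato's inequality
$|d|u||\le|d_Au|$. Therefore $a$ and $u$ are bounded in $L^q$ for all
$q<\infty$. They solve the elliptic system
$$
   \bar\p_{A_0}u_\nu=-\dot\rho_\nu(a)^{0,1}u_\nu,\qquad
   *da=s\bigl(\tau-\mu(u)\bigr),\qquad d^*a=0,
$$
whose right hand sides are quadratic. So they are bounded in $W^{1,q}$.
As $W^{j,q}$ is an algebra for $j\ge1$ and $q>2$, induction bounds them in
every $W^{j,q}$, and compactness follows.
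\end{proof}


\subsection{The index formula}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
By Lemma~\ref{le:homotopy} and the {\it (Homotopy)} axiom we may
use~(\ref{eq:s}) with $s=0$. One of the equations is then $*F_A-c=0$.
It is transverse as an equation in functions of mean zero, and we restrict
to its zero set. This set is the total space of
$\bigoplus_{\nu\in K}\Hh_\nu\to\Pic$, where $\Hh_\nu$ is the Hilbert space
bundle of sections of $L_\nu$. Let $\Hh_\nu'\to\Pic$ be the corresponding
bundle of $(0,1)$-forms. The equations that remain are
\begin{equation}\label{eq:decoupled}
   \bar\p_Au_\nu=0\quad(\nu\in K),\qquad
   \pi\sum_{\nu\in K}\|u_\nu\|^2\w_\nu=\tau.
\end{equation}

\medskip
\noindent{\bf Step~1.}
{\it For large $N$ there are complex vector bundles $F_\nu\to\Pic$, with
$[\C^N]-[F_\nu]$ the index class of the family
$\bar\p_A:\Hh_\nu\to\Hh_\nu'$, such that
$$
   \int_{\Mm_K(\tau)/T_K}\beta
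   =\int_{\Pic\times X_K^N(\tau)}\beta\prod_{\nu\in K}e_{T_K}(F_\nu).
$$
Here $T_K$ acts on $F_\nu$ by the same scalars as on $\Hh_\nu$.}

\medskip
\noindent
As $\Pic$ is compact, there are a Hermitian bundle $F_\nu$ of finite rank
and a homomorphism $\phi_\nu:F_\nu\to\Hh_\nu'$ such that
$\bar\p_A+\phi_\nu$ is onto in every fibre. The kernels form a vector
bundle $V_\nu\subset\Hh_\nu\oplus F_\nu$, and the index class is by
definition $[V_\nu]-[F_\nu]$. Adding to $F_\nu$ a summand on which
$\phi_\nu$ vanishes adds the same summand to $V_\nu$. So for every large
$N$ we can arrange that $V_\nu\cong\Pic\times\C^N$ for all $\nu\in K$. We
choose these trivializations to be unitary for the norm
$\|u_\nu\|^2+|v_\nu|^2$. They are equivariant because $T_K$ acts by
scalars.

On the total space of $\bigoplus_{\nu\in K}(\Hh_\nu\oplus F_\nu)$ consider
the two groups of equations
\begin{gather}
   \bar\p_Au_\nu+\phi_\nu v_\nu=0\quad(\nu\in K),\qquad
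   \pi\sum_{\nu\in K}\bigl(\|u_\nu\|^2+|v_\nu|^2\bigr)\w_\nu=\tau,
   \label{eq:a}\\
   v_\nu=0\quad(\nu\in K).\label{eq:b}
\end{gather}
The group~(\ref{eq:b}) is transverse, and restricting to its zero set
gives back~(\ref{eq:decoupled}). The group~(\ref{eq:a}) is transverse as
well, because $\bar\p_A+\phi_\nu$ is onto and $\tau$ is a regular value of
the moment map on $(\C^N)^K$. Its zero set is the closed manifold
$\Pic\times Z$, where $Z/T_K=X_K^N(\tau)$. On this manifold~(\ref{eq:b}) is
a section of $\bigoplus_{\nu\in K}F_\nu$.

At a solution of the whole system $v=0$, so the linearization of each group
is complex linear, with the slice condition included as in~(\ref{eq:D}).
Hence both restrictions respect the complex orientations. In particular
the tangent space of the quotient of~(\ref{eq:a}) is oriented as a complex
extension of $T\Pic$ by $TX_K^N(\tau)$, which gives the product
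orientation. Step~1 now follows from {\it (Restriction)}, used twice, and
{\it (Thom class)}.

\medskip
\noindent{\bf Step~2.}
{\it If $N\ge r_\nu+g$ then $e_{T_K}(F_\nu)=\w_\nu^NE_\nu$.}

\medskip
\noindent
The operators $\bar\p_A$ act on the line bundle
$$
   \Ll_\nu:=\bigl(\{A\,|\,{*F_A}=c\}\times L_\nu\bigr)/\Gg_0
   \longrightarrow\Pic\times\Sigma.
$$
It has degree $d_\nu$ on $\Sigma$, and it is trivial on
$\Pic\times\{z_0\}$ because the gauge transformations are based. A loop in
$\Pic$ corresponds to some $h\in\Gg_0$, of class
$a\in H^1(\Sigma;\Lambda)$. Over the product of this loop with a loop
$\ell$ in $\Sigma$, the bundle has clutching function $\rho_\nu(h)$. Its
degree there is $\int_\ell\inner{\w_\nu}{a}$, up to a universal sign. These
are the three K\"unneth components of the first Chern class, so
$$
   c_1(\Ll_\nu)=d_\nu\sigma\pm\kappa,\qquad
   \kappa:=\sum_{i=1}^{2g}\theta_{\nu i}\gamma_i,
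$$
where $\sigma$ is the positive generator of $H^2(\Sigma;\Z)$. We have
$\kappa\sigma=0$ and $\kappa^2=-2\Om_\nu\sigma$. The index theorem for
families~\cite{AS} states that the index class has Chern character
$\int_\Sigma\ch(\Ll_\nu)\td(T\Sigma)$. Thus
$$
   N-\ch(F_\nu)
   =\int_\Sigma\bigl(1+d_\nu\sigma\pm\kappa-\Om_\nu\sigma\bigr)
    \bigl(1+(1-g)\sigma\bigr)
   =r_\nu-\Om_\nu.
$$
So $F_\nu$ has rank $N-r_\nu$, with $\ch_1=\Om_\nu$ and $\ch_j=0$ for
$j\ge2$. The identity
$c=\exp\bigl(\sum_{j\ge1}(-1)^{j-1}(j-1)!\,\ch_j\bigr)$ for the total Chern
class gives $c_j(F_\nu)=\Om_\nu^j/j!$. Since $T_K$ acts on $F_\nu$ by
scalars,
$$
   e_{T_K}(F_\nu)=\sum_jc_j(F_\nu)\,\w_\nu^{N-r_\nu-j}=\w_\nu^NE_\nu.
$$
Steps~1 and~2 prove the proposition.
\end{proof}


\subsection{Partial fractions}

If $J$ is linearly independent, let $\det(J)$ be the index of the group
generated by the $\w_\nu$, $\nu\in J$, in the intersection of $\Lambda^*$
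with their span. We need only two facts about toric integrals.

\begin{lemma}\label{le:values}
Let $\tau$ be regular for $K$ and let $J\subset K$.

\smallskip
\noindent{\bf (i)}
If $\tau\notin C(J)$, then $\w^{K\setminus J}$ vanishes in the cohomology
of $X_K(\tau)$.

\smallskip
\noindent{\bf (ii)}
If $J$ is a basis of $\ft_K^*$ and $\tau\in C(J)$, then
$\int_{X_K(\tau)}\w^{K\setminus J}=1/\det(J)$.
\end{lemma}

\begin{proof}
The class $\w^{K\setminus J}$ is the Euler class of the bundle with fibre
$\C^{K\setminus J}$. This bundle has the section
$x\mapsto(x_\nu)_{\nu\in K\setminus J}$, with zero set
$\mu^{-1}(\tau)\cap\C^J$. In case~(i) the zero set is empty. In case~(ii)
the moment map equation determines the numbers $|x_\nu|$, $\nu\in J$, and
they are nonzero because $\tau$ is regular. So the zero set is one orbit,
with isotropy of order $\det(J)$. The tangent space of the quotient there
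is $\C^{K\setminus J}$, on which the derivative of the section is the
identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:toric}]
The orbifolds $X(\tau_\pm)$ and $X_I(\tau_0)$ have complex dimensions $n-k$
and $|I|-k+1$. So for homogeneous $p$ both sides of~(\ref{eq:toric})
vanish unless $\deg p=n-k$. By linearity we may assume
$$
   p=\prod_{\nu=1}^n\w_\nu^{\ell_\nu},\qquad
   \sum_{\nu=1}^n\ell_\nu=n-k.
$$
The set $J:=\{\nu\,|\,\ell_\nu=0\}$ indexes the denominator of the fraction
$p/(\w_1\cdots\w_n)$ and has at least $k$ elements. We argue by induction
on $|J|$ and distinguish three cases.

\medskip
\noindent{\bf Case~1.}
{\it $J$ does not span $\ft^*$.}

\medskip
\noindent
Then $\tau_\pm\notin C(J)$, and the left hand side vanishes by
Lemma~\ref{le:values}~(i). If $J\subset I$, then $p/\w^{I^c}$ is a
polynomial and $R$ annihilates it. If $J\not\subset I$, then $J\cap I$
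cannot span $W$, since otherwise $J$ would span $\ft^*$. Hence
$\tau_0\notin C(J\cap I)$ by~(\ref{eq:wall}). As $R$ is linear over
$S^*(\ft_0^*)$, the polynomial $R(p/\w^{I^c})$ is divisible by
$\w^{I\setminus J}$. Its integral vanishes by Lemma~\ref{le:values}~(i)
with $K=I$.

\medskip
\noindent{\bf Case~2.}
{\it $J$ is a basis of $\ft^*$.}

\medskip
\noindent
Then $\ell_\nu=1$ for all $\nu\notin J$. By Lemma~\ref{le:values} the left
hand side of~(\ref{eq:toric}) is
\begin{equation}\label{eq:jump}
   \frac{\mathbf{1}_{C(J)}(\tau_+)-\mathbf{1}_{C(J)}(\tau_-)}{\det(J)},
\end{equation}
and the integrand on the right is
$\w^{I\setminus J}R(1/\w^{J\setminus I})$. The boundary of $C(J)$ consists
of singular values. So the segment $[\tau_-,\tau_+]$ can meet it only at
$\tau_0$ and, by~(\ref{eq:wall}), only in the relative interior of a facet
contained in $W$.

If $|J\setminus I|\ge2$, there is no such facet. Then~(\ref{eq:jump})
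vanishes, and so does the right hand side, by~(\ref{eq:R}).

Otherwise $J\setminus I=\{j\}$, the only facet in $W$ is $C(J\cap I)$, and
the integrand on the right is $\w^{I\setminus J}/\inner{\w_j}{e_1}$. If
$\tau_0\notin C(J\cap I)$, both sides vanish. If $\tau_0\in C(J\cap I)$,
then $C(J)$ contains exactly one of the points $\tau_\pm$, namely the one
on the same side of $W$ as $\w_j$. Since $e_1$ is primitive,
$\det(J)=|\inner{\w_j}{e_1}|\det(J\cap I)$. Therefore~(\ref{eq:jump})
equals
$$
   \frac{\mathrm{sign}\inner{\w_j}{e_1}}{\det(J)}
   =\frac{1}{\inner{\w_j}{e_1}\det(J\cap I)},
$$
which is the right hand side by Lemma~\ref{le:values}~(ii) with $K=I$.

\medskip
\noindent{\bf Case~3.}
{\it $J$ spans $\ft^*$ and $|J|>k$.}

\medskip
\noindent
Fewer than $n-k$ exponents are nonzero, so $\ell_\nu\ge2$ for some $\nu$.
Write $\w_\nu=\sum_{j\in J}b_j\w_j$. Then
$$
   p=\sum_{j\in J}b_j\,\frac{p\,\w_j}{\w_\nu},
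$$
and the monomial $p\,\w_j/\w_\nu$ has $J\setminus\{j\}$ as its set of
vanishing exponents. The induction hypothesis applies to each term.
\end{proof}

\begin{remark}\rm
The right hand side of Proposition~\ref{prop:model} depends on $\lambda$
only through the factor $\prod_\nu\w_\nu^{-d_\nu}$. Hence, for
$\lambda'\in\Lambda$ and $d_\nu':=\inner{\w_\nu}{\lambda'}$,
$$
   \Phi^{\rho,\tau}_{\lambda+\lambda',g}
   \Bigl(\prod_\nu\w_\nu^{\ell_\nu+d_\nu'}\Bigr)
   =\Phi^{\rho,\tau}_{\lambda,g}\Bigl(\prod_\nu\w_\nu^{\ell_\nu}\Bigr)
$$
whenever all exponents are nonnegative. For $g=0$ this
is~\cite[Theorem~1.2~(iii)]{CS}. It is the identity from which Batyrev's
quantum relations are derived in~\cite[Section~6]{CS}, by a comparison
with Gromov--Witten invariants that we do not revisit here.
\end{remark}


\end{document}
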